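\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\def\gep{{\rm GEP}}
\def\pep{{\rm $\Psi$EP}}
\def\ssm{\smallsetminus}

\begin{document}

\title[Beads without powers]{Free-group endomorphisms, train tracks, and beads without powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and Groves proved that some power of any automorphism of a finitely generated free group has a train track representative whose monochromatic paths, taken with respect to a further iterate, split into beads. We show that neither power is needed, and that the theorem holds for every injective endomorphism. Our representative also has the complete splitting property that Feighn and Handel obtained for rotationless automorphisms. An example shows that injectivity cannot be dropped.
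\end{abstract}

\maketitle

The finer normal forms for automorphisms of a free group $F_n$ come at a price. Every outer automorphism is represented by a relative train track map \cite{BH}, which controls cancellation in the exponential strata. To control the remaining cancellation one first passes to a power, so as to remove periodic behaviour, and then improves the representative by moves that rely on its being a homotopy equivalence. We shall show that the beaded decomposition, one of the more delicate products of this theory, requires neither the power nor the invertibility.

Beads were introduced by Bridson and Groves \cite{BG} in their proof that free-by-cyclic groups satisfy a quadratic isoperimetric inequality \cite{BGbook}. Given a graph map $f:G\to G$, the paths that arise there are the {\em $r$-monochromatic} ones. These are obtained from an edge by repeatedly applying $f^r$, tightening, and passing to a sub edge-path. The Beaded Decomposition Theorem of \cite{BG} provides, for each $\phi\in{\rm Out}(F_n)$, integers $k$ and $r$ and an improved relative train track representative \cite{BFH} of $\phi^k$ whose $r$-monochromatic paths split into beads.

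The strongest normal form now available is due to Feighn and Handel \cite{FH,FH2}. They represent every {\em rotationless} outer automorphism by a map, called a CT, under which every edge path eventually splits completely, and they note that complete splittings are hard in the sense of \cite{BG}. The power needed to make $\phi$ rotationless depends only on $n$, but not every $\phi$ has a CT. Lyman \cite{Ly} extended CTs to rotationless automorphisms of free products. For injective endomorphisms, Dicks and Ventura \cite{DV} extended the methods of \cite{BH}. Mutanguha \cite{Mu} proved a structure theorem in the non-surjective case, and proposed it as a starting point for a theory of improved relative train tracks.

To state our results, we work in the universal cover $T$ of $G$. We write $f^k(\sigma)$ for the image of a path $\sigma$, which is a subtree of $T$, and $f^k_\#(\sigma)$ for the tightened image. A decomposition $\sigma=\sigma_1\cdots\sigma_m$ is a {\em hard splitting}, written $\sigma_1\odot\cdots\odot\sigma_m$, if for every $k$ no two of the trees $f^k(\sigma_i)$ share an edge.

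A {\em linear edge} grows at a constant {\em speed} along an oriented periodic line, its {\em axis} (see Section \ref{s:sources}). A {\em growing exceptional path} (\gep) is a path $Ew\bar E'$, or its reverse, where $E$ and $E'$ are linear edges with the same axis, $w$ runs backwards along the axis, and $E'$ is faster than $E$. A {\em pseudo-exceptional path} (\pep) is a proper initial sub edge-path of such a path $Ew\bar E'$, or the reverse of one. If $f(E)=E\tau^m$ and $f(E')=E'\tau^{m'}$, with $\tau$ a Nielsen path and $m'>m>0$, these definitions give the paths $E\bar\tau^j\bar E'$ and their initial segments, as in \cite{BG}. Our wording allows $f$ to permute the linear edges and to rotate their axes. An edge path is {\em $J$-beaded} if it has a hard splitting into \gep s, \pep s, and edge paths of length at most $J$ that have no further hard splitting.

\medskip\noindent{\bf Beaded Decomposition Theorem for Endomorphisms:}
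{\em Let $\phi$ be an injective endomorphism of $F_n$. Then $\phi$ itself has a representative $f:G\to G$, which is a relative train track map if $\phi$ is an automorphism, with the following property. For each edge path $\sigma$ there is an integer $J$ such that every edge path in every tree $f^k(\sigma)$, $k\ge0$, is $J$-beaded.

In particular, there is a single $J$ such that all $r$-monochromatic paths are $J$-beaded, for every $r\ge1$.}
\medskip

Thus one may take $k=r=1$ in the theorem of \cite{BG}. The same representative has the complete splitting property of \cite{FH}, with periodic Nielsen paths in place of fixed ones (Definition \ref{d:complete}).

\medskip\noindent{\bf Complete Splitting Theorem:}
{\em For this representative, the image of each edge outside the zero strata is completely split. For every edge path $\sigma$, the path $f^k_\#(\sigma)$ is completely split for all large $k$.}
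\medskip

Injectivity is necessary: in Section \ref{s:example} we give an endomorphism of $F_2$ for which the beaded decomposition fails for every representative of every power. We do not claim the other properties of improved relative train tracks or CTs; some of them, such as Nielsen paths having period one, cannot be had without a power. Our graphs may have vertices of valence one or two, and we give no estimate for $J$.

The main change of method is that we never pass to subpaths. All the nibbled futures of \cite{BG} lie in the untightened trees $f^k(\sigma)$, and we split these trees instead. Their evolution involves no choices, and their hard splittings are the same for $f$ as for its untightened powers. So one may pass to powers within the proofs without doing so in the statement.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Hard train track maps}\label{s:tracks}

\subsection{Paths and frames}
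Let $G$ be a finite connected graph, and let $F=\pi_1G$ act on $T$. The map $f:G\to G$ is always $\pi_1$-injective. It sends vertices to vertices and edges to tight edge paths, at constant speed (we reparametrise after subdividing). We also write $f$ for a chosen lift to $T$, and we identify paths with their lifts. A {\em tree} is a finite connected union of edges of $T$.

A {\em frame} of degree $N\ge1$ is a lift $h$ of the untightened map $f^N$. It satisfies $hg=\Phi(g)h$ for $g\in F$, where $\Phi$ is an injective endomorphism. Two frames of the same degree differ by an element of $F$. Frames are quasi-isometric embeddings, so they act on the ends of $T$. For the same reason cancellation is bounded \cite{Co}: if $\sigma_1\sigma_2$ is tight, then $f_\#(\sigma_1)$ and $f_\#(\sigma_2)$ overlap in boundedly many edges.

If $h=h'f$, then $f$ maps ${\rm Fix}(h)$ bijectively onto ${\rm Fix}(fh')$. In this way $f$ transports the objects that we define using frames. The {\em future} of $Y\subset T$ under $h$ is $\bigcup_{k\ge0}h^k(Y)$. An {\em indivisible Nielsen path} (INP) is a nontrivial path whose endpoints, but none of whose interior points, are fixed by some frame. Thus our Nielsen paths may have any period. Two points, or two directions, {\em merge} if some iterate of $f$ identifies them.

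\begin{lemma}\label{l:merge}
Distinct vertices of $T$ that project to periodic vertices of $G$ never merge. There is a constant $t_0$ such that two vertices, or two directions at vertices, that merge do so within $t_0$ steps.
\end{lemma}
\begin{proof}
Since $f$ is injective on the periodic vertices of $G$, two such vertices that merge have the form $x$ and $gx$. Then $\Phi(g)$ fixes a point, for some frame, so $g=1$. The same argument applies to periodic directions. Choose $t_0$ so that all vertices and directions of $G$ become periodic after $t_0$ steps.
\end{proof}

\subsection{Strata}
Let $G_0\subset G_1\subset\dots\subset G_\omega$ be invariant subgraphs of $G$, where $G_0$ is the vertex set. We allow $G_\omega$ to be proper or disconnected. The stratum $H_s$ consists of the edges of $G_s\ssm G_{s-1}$. The {\em weight} of a subset of $T$ is the least $s$ such that it lies over $G_s$.

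When $s$ is understood, $\hat T$ denotes the forest obtained from the preimage of $G_s$ by collapsing each component of the preimage of $G_{s-1}$. Projections to $\hat T$ and induced maps are marked with a hat. The subpaths between consecutive $H_s$-edges of a path of weight $s$ are its {\em connecting paths}.

\begin{definition}\label{d:hard}
The map $f$ is {\em hard on $G_\omega$} if it collapses no edge of $G_\omega$, the return map of every periodic component of every $G_s$ is a homotopy equivalence, and each stratum is of one of the following kinds.
\begin{itemize}
\item {\em Zero}: $f(H_s)\subset G_{s-1}$.
\item {\em Parabolic}: $H_s$ consists of edges $E_i$, $i\in\mathbb Z/p$, with periodic endpoints, and $f(E_i)=E_{i+1}\odot u_i$ with $u_i\subset G_{s-1}$. If all the $u_i$ are trivial, the edges are {\em periodic}.
\item {\em Exponential}: the transition matrix is irreducible with Perron--Frobenius eigenvalue $\lambda>1$. For each $e\in H_s$, the path $f(e)$ begins and ends with edges of $H_s$, and no edge of $H_s$ cancels when any $f^k(e)$ is tightened.
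\end{itemize}
\end{definition}

For an exponential stratum we metrise $\hat T$ so that $\hat f$ stretches each edge by $\lambda$. The iterates of $\hat f$ are then injective on edges. A direction at a vertex of $\hat T$, or a point that is never mapped to a vertex, is determined by the edges that it visits, and so corresponds to a direction or point of $T$. Subdividing at a periodic orbit leaves the stratum exponential.

{\em Until Section \ref{s:build}, $f$ is hard on $G_\omega$, and all paths and trees lie over $G_\omega$.}

\subsection{The theorems of Bestvina--Handel and Mutanguha}
Our construction starts from two existence theorems.

\begin{theorem}[{\cite[Theorem 5.12 and Lemma 5.8]{BH}}]\label{t:BH}
Every outer automorphism of a finitely generated free group has a representative with an invariant filtration whose strata have zero or irreducible transition matrices, and such that for each edge $e$ of an irreducible stratum $H$, no edge of $H$ cancels when any $f^k(e)$ is tightened.
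\end{theorem}

\begin{theorem}[{\cite{Mu}, as formulated in its Overview}]\label{t:Mu}
Every injective, non-surjective endomorphism of a finitely generated free group has a representative $f:G\to G$, which may collapse edges, with invariant proper subgraphs $G^a\subset G^b$, possibly empty or disconnected, such that:
\begin{enumerate}
\item $f$ restricts to a homotopy equivalence of $G^a$;
\item some iterate of $f$ maps $G^b$ into $G^a$;
\item on the tree obtained from $T$ by collapsing the components of the preimage of $G^b$, the map $f$ induces an immersion, under whose iterates every edge grows without bound.
\end{enumerate}
\end{theorem}

Both statements are obvious in rank one.

\section{Hard splittings}

\begin{definition}
Two subsets of $T$ {\em collide} if their images under some $f^k$, $k\ge0$, share a nondegenerate arc. A {\em hard splitting} of a tree is a decomposition into subtrees, no two of which collide.
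\end{definition}

For paths this is the notion in \cite{BG}: some tightening cancels an edge of $f^k(\sigma_1)$ against one of $f^k(\sigma_2)$ exactly when these trees share an edge. Collisions can be tested using any frame.

The common refinement of two hard splittings is hard, so every tree has a finest one. Its pieces are the {\em blocks} of the tree, and a tree with one block is {\em indivisible}. A hard splitting of $Z$ induces one of $f(Z)$ and one of each subtree of $Z$. Hence every indivisible subtree of $f(Z)$ lies in the image of a block of $Z$.

\begin{lemma}\label{l:splitoff}
Let $Q$ be a subtree of $Z$ that collides with no edge of $Z$ outside $Q$. Then $f^{t_0}(Q)$ is a piece of a hard splitting of $f^{t_0}(Z)$.
\end{lemma}
\begin{proof}
Let $Z_v$ be the union of the branches of $Z$ that leave $Q$ at the vertex $v$. Then $f^k(Z_v)$ meets $f^k(Q)$ only in $f^k(v)$. So $Z_v$ and $Z_{v'}$ can collide only if $v$ and $v'$ merge. By Lemma \ref{l:merge} it suffices to group the trees $f^{t_0}(Z_v)$ according to the point $f^{t_0}(v)$.
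\end{proof}

\begin{lemma}\label{l:cut}
Let $Z$ be a tree of weight $s$.
\begin{enumerate}
\item Suppose $H_s$ is parabolic and $E\subset Z$ is an $H_s$-edge. Then $Z$ has a hard splitting at the initial vertex of $E$, in which one piece consists of $E$ and everything beyond it.
\item Suppose $H_s$ is exponential. Let $v$ be a vertex of $\hat Z$ that merges with no other point of $\hat Z$, and at which no two directions of $\hat Z$ merge. Then $Z$ has a hard splitting into the part over $v$ and the lifts of the branches of $\hat Z$ at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\hat f$ is simplicial. It is injective on edges, because $f$ is $\pi_1$-injective and its transition matrix on $H_s$ is a permutation. So it embeds each component of $\hat T$. Since $f(E)$ begins with its only $H_s$-edge, $f$ maps the two sides of the initial vertex of $E$ to the two sides of the initial vertex of that edge.

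(2) The images under $\hat f^k$ of the open branches avoid $\hat f^k(v)$ and lie in different components of its complement. Images of $H_s$-edges begin and end with $H_s$-edges, so the image of a lifted branch has no edge over $\hat f^k(v)$.
\end{proof}

\section{Exponential strata}\label{s:exp}

Let $H_s$ be exponential. A turn in $\hat T$ is {\em illegal} if its two directions merge, and a path is {\em legal} if it has no illegal turn. The iterates of $\hat f$ are injective on legal paths. By Lemma \ref{l:cut}, an edge path in $T$ with legal projection has a hard splitting into its $H_s$-edges and its maximal subpaths of lower weight.

The next lemma and part (2) of the one after it are versions of \cite[Lemma 5.11]{BH} and \cite[Lemmas 4.2.5, 4.2.6]{BFH}.

\begin{lemma}\label{l:stable}
Let $\sigma\subset\hat T$ have maximal legal segments $L_1,\dots,L_m$, and put $\sigma_k=\hat f^k_\#(\sigma)$. Then $\sigma_k$ has at most $m$ maximal legal segments. Suppose that it has exactly $m$ for all $k$. Then the $i$th one is $\hat f^k(L_i)\cap\sigma_k$. Moreover, let $x$ be an interior point of $\sigma$ that {\em survives}, meaning that $\hat f^k(x)\in\sigma_k$ for all $k$. Then the turn at $x$ is legal, and $x$ merges with no other point of $\sigma$.
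\end{lemma}
\begin{proof}
The $m$ legal intervals $\hat f^k(L_i)\cap\sigma_k$ cover $\sigma_k$. This gives the bound, and in the case of equality they are the maximal legal segments. They occur in order, since the first contains the initial point and consecutive ones meet (three pairwise intersecting subtrees have a common point).

Suppose that an image of $x$ lay at an illegal turn of $\sigma_k$. Once that turn had folded, two maximal legal segments would share a germ at the image of $x$, which is absurd. So the images of $x$ are interior to the $i$th segment, for some $i$, and do not lie in $\hat f^k(L_j)$ for $j\ne i$.
\end{proof}

\begin{lemma}\label{l:time}
There is a constant $D$ such that the following hold whenever $\alpha,\beta\subset\hat T$ are legal paths that intersect.
\begin{enumerate}
\item If a vertex of $\alpha$ merges with a point of $\beta$, it does so within $D$ steps.
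\item Suppose that $z\in\alpha$ and $z'\in\beta$ do not merge, but that $(z,z')$ is a limit of pairs in $\alpha\times\beta$ that do. Then for large $k$ the path $[\hat f^kz,\hat f^kz']$ is the projection of an INP. It is a translate of one of finitely many paths that depend only on $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $\alpha$ and $\beta$ to edge paths, and let $\alpha_k,\beta_k$ be their images. Merging defines an isometry between an interval of $\alpha_k$ and an interval of $\beta_k$. If distinct points $y\in\alpha_k$ and $y'\in\beta_k$ merge, then $[y,y']$ consists of a {\em leg} in $\alpha_k$ and a leg in $\beta_k$, of equal length, meeting at an illegal turn. By bounded cancellation, legs longer than some constant $\ell$ would grow for ever, so the legs have length at most $\ell$.

The {\em span} of $(y,y')$ is the shortest edge path in $T$ whose projection contains both legs. The endpoints of its connecting path at the illegal turn merge, so this connecting path has bounded length by Lemma \ref{l:merge}.

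Say that a vertex of $\alpha_k$ has {\em age} at least $j$ if it is the image of a vertex of $\alpha_{k-j}$, and likewise for $\beta_k$. Choose $N$ so that $\hat f^N$ stretches every edge to length greater than $\ell$. Then each leg contains at most one vertex of age at least $N$.

For $k>N$, call a merging pair {\em young} if no vertex interior to a leg has age greater than $N$. Each leg then lies in the $\hat f^{N+1}$-image of an edge, so the span has bounded length. There are finitely many such spans up to translation, and in each of them a vertex has at most one partner. So young pairs that include a vertex merge within a bounded number $D_1$ of steps.

(1) Let $y$ be a vertex, and move forward $N+1$ steps. From then on $y$ is the only vertex of age at least $N$ on its leg. If the pair has not merged and is not young, then the other leg has an interior vertex $v$ of age greater than $N$. This vertex and its partner form a young pair, so they merge within $D_1$ steps. One step before they do, all other vertices on the leg of $v$ have age less than $N$. So when they merge, the image of $(y,y')$ has merged or is young. We take $D=N+1+2D_1$.

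(2) The path $[\hat f^kz,\hat f^kz']$ also consists of two legs, and all their interior points merge with partners. By (1), the vertices interior to the legs have age less than $D$. So for $k\ge D$ the span has bounded length. The span determines the path, as the closure of the set of points that merge across the illegal turn. This gives the finiteness, and shows that the sequence of paths is eventually periodic up to translation. Some frame then fixes both endpoints and, by Lemma \ref{l:stable}, both end directions. It expands the legs, so it fixes no interior point.
\end{proof}

\begin{proposition}\label{p:exp}
If $K$ is a tree of weight $s$, then the blocks of weight $s$ in the trees $f^k(K)$, $k\ge0$, have bounded size.
\end{proposition}
\begin{proof}
The projection $K_k$ of $f^k(K)$ is the union of the legal paths $\hat f^k(\hat e)$, where $e$ runs over the $H_s$-edges of $K$. Put $M=D+t_0$. Take $k$ so large that any two of these paths that ever meet have done so by time $k-M$.

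Call a vertex $v$ of $K_k$ {\em ripe} if it is the image of a vertex $v_0$ of $K_{k-M}$. By Lemma \ref{l:time}, $\hat f^D(v_0)$ merges with no other point of $K_{k-t_0}$. Hence $v$ merges with no other point of $K_k$, and all its directions come from $\hat f^D(v_0)$. By Lemma \ref{l:merge} no two of them merge. So Lemma \ref{l:cut} splits $f^k(K)$ at all the ripe vertices.

A piece of weight $s$ corresponds to a component of the complement of the ripe vertices. This component meets each $\hat f^k(\hat e)$ within the image of a single edge of $\hat f^{k-M}(\hat e)$. The edges of lower weight in $f^{k-M}(K)$ are mapped over ripe vertices. So the piece lies in the $f^M$-image of at most $|K|$ edges.
\end{proof}

\section{Sources, Nielsen paths and axes}\label{s:sources}

\subsection{Sources}
A {\em source} for a frame $h$ is an oriented edge $e$, exponential or parabolic but not periodic, such that $h(e)$ begins with $e$. We allow $e$ to be an edge obtained by subdividing an exponential stratum at a periodic orbit.

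By Definition \ref{d:hard} and Lemma \ref{l:cut}, $h(e)$ has a hard splitting into $e$ and a tree $U_0$ attached at the terminal vertex $x_0$ of $e$. Put
\[ U_j=h^j(U_0),\qquad x_j=h^j(x_0),\qquad I_j=[x_j,x_{j+1}]. \]
The paths $I_j$ are nontrivial, by expansion or by Lemma \ref{l:merge}. So the trees $U_j$ form a chain: consecutive ones meet in a single point $x_{j+1}$, and the others are disjoint. The {\em ray} of $e$ is $e\odot I_0\odot I_1\odot\cdots$, and the {\em end} of $e$ is the end of this ray. The initial vertex of $e$ is the only fixed point in the future of $e$. Every other point of that future eventually moves out along the chain. The first edge of $f(e)$ is again a source, the {\em successor} of $e$.

A source is {\em linear} if its end is fixed by a nontrivial element of $F$. The pigeonhole argument in the next proof is a standard one in the study of fixed subgroups.

\begin{lemma}\label{l:linear}
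A linear source is parabolic, and there are $q\ge1$ and $g\in F$ such that $gh=hg$ and $gx_j=x_{j+q}$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Let $\gamma$ generate the stabiliser of the end. Then $\langle\gamma\rangle$ is a maximal cyclic subgroup of the stabiliser of the component over $G_\omega$ that contains $e$. The map $\Phi$ is an automorphism of the latter group and $h$ fixes the end, so $\Phi(\gamma)=\gamma$. Thus $h$ moves points of the axis of $\gamma$ a bounded distance, and the $I_j$ have bounded length. In particular $e$ is parabolic. Choose $i$, $q$ and $g$ with $I_{i+q}=gI_i$ as oriented paths. Then $gh$ and $hg$ agree at $x_i$, so they are equal. Finally $gx_0$ and $x_q$ merge, so they are equal by Lemma \ref{l:merge}.
\end{proof}

The {\em axis} of a linear edge is the axis of $g$, oriented towards the end of the edge. It contains $I_0I_1\cdots$. Linear edges with the same end have the same axis, and are called {\em parallel}. An {\em exceptional path} is a path $Ew\bar E'$, where $E$ and $E'$ are distinct parallel edges of $T$ and $w$ lies on their axis. Two nonlinear sources with the same end are sources for a common frame, since frames of the same degree that fix this end are equal.

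\subsection{Nielsen paths}

\begin{lemma}\label{l:ivt}
If $[a,b]$ lies in the interior of $[h(a),h(b)]$, with the same orientation, then $h$ has a fixed point in $[a,b]$.
\end{lemma}
\begin{proof}
Let $\pi$ be the retraction of $T$ onto $[h(a),h(b)]$, and let $y$ be the first point of $[a,b]$ with $\pi h(y)\ge y$. Then $y\ne a$ and $\pi h(y)=y$. If $h(y)\neq y$, then $\pi h$ is constant near $y$, contrary to the choice of $y$.
\end{proof}

Call a ray {\em attracting} for $h$ if it contains a forward orbit of $h$ that moves monotonically to infinity.

\begin{lemma}\label{l:nielsen}
Let $h$ be a frame.
\begin{enumerate}
\item An attracting ray whose only fixed point is its initial point is the ray of a source.
\item An INP for $h$ has the form $\alpha\bar\beta$, where $\alpha$ and $\beta$ are initial segments of the rays of two sources for $h$ with the same end. One of these sources has the weight of the INP, and both do if that weight is exponential.
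\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be the ray or INP, and let $s$ be its weight. Subdivide so that its finite endpoints are vertices. Since $\rho\subset h(\rho)$, the stratum $H_s$ is not zero. If it is parabolic, then $\hat h$ is an embedding, so it fixes $\hat\rho$ pointwise. Thus every $H_s$-edge of $\rho$ is a source for $h$, and its initial vertex must be an endpoint of $\rho$. If $H_s$ is exponential, apply Lemma \ref{l:stable} to $\hat\rho$, or to a long initial segment ending on the given orbit. It shows that the first $H_s$-edge of $\rho$ is a source, which is therefore the first edge of $\rho$. For an INP this applies at both ends.

(1) We have shown that $\rho$ begins with a source. If the ray of this source diverged from $\rho$, then Lemma \ref{l:ivt} would give a second fixed point on one of the two rays.

(2) Let $\rho=[z,z']$ begin with a source whose end is $P$. The ray from $z'$ to $P$ is attracting, and has no fixed point other than $z'$. Apply (1).
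\end{proof}

\begin{corollary}\label{c:nielsen}
Let $\Lambda$ be a segment, ray or line that contains a fixed point of $h$. Suppose that each end of $\Lambda$ is a fixed point, is a limit of fixed points, or is attracting. Then the fixed points cut $\Lambda$ into fixed arcs, INPs and rays of sources, no two of which collide.
\end{corollary}
\begin{proof}
The future of an INP lies in the union of the futures of its two sources. So the future of an INP or ray lies in the closure of the component of $T\ssm{\rm Fix}(h)$ that contains its interior.
\end{proof}

\begin{lemma}\label{l:finite}
Only finitely many points of $G$ are endpoints of INPs. Only finitely many rays of nonlinear sources have a given end.
\end{lemma}
\begin{proof}
Suppose that $\alpha\bar\beta$ is an INP of exponential weight. Then $\hat h$ extends $\hat\alpha$ and $\hat\beta$ by the same path, so they have equal length and their interior points merge in pairs. By Lemma \ref{l:time}(2) there are finitely many such INPs. Subdivide at their endpoints.

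Any remaining endpoint that is not a vertex begins an exponential source whose end $P$ is that of a parabolic source. There are finitely many such $P$ up to translation. Each contributes at most one point, because distinct initial points of exponential sources with end $P$ bound an INP of exponential weight. This proves the first assertion. Subdivide again.

If two or more rays of nonlinear sources end at $P$, then their initial points bound INPs, and so are vertices. Each oriented edge of $G$ has at most one lift that is a source with end $P$, since $P$ has trivial stabiliser.
\end{proof}

\begin{convention}\label{c:vertices}
From now on we subdivide so that all INPs are edge paths.
\end{convention}

\subsection{Linear trees}
Let $E$ be a linear edge with axis $A$. In the notation of Lemma \ref{l:linear}, the frame $h_A=g^{-1}h^q$ fixes every point $g^ix_j$. By Corollary \ref{c:nielsen}, $A$ has a hard splitting into fixed edges and INPs for $h_A$, which we call {\em cells}. The future of a cell under $h_A$ is a {\em hairy cell}, and $A^+$ denotes the union of the hairy cells. Its weight is less than that of $E$.

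Up to powers, $h_A$ depends only on $A$. Indeed, another such frame of the same degree is $\gamma h_A$ with $\gamma$ preserving $A$, and if $\gamma\ne1$ it fixes no point of $A$. The map $f$ takes the cells of $A$ to those of the axis $f_\#(A)$ after tightening, and it takes hairy cells into hairy cells.

The first edge $E_k$ of $h_A^k(E)$ is attached $km$ cells behind $E$, for some $m\ge1$. The {\em speed} of $E$ is $m$ divided by the degree of $h_A$. Since the path $u$ in $f(E)=E'u$ is a union of cells, induction gives
\begin{equation}\label{e:linear}
h_A^k(E)\subset E_k\cup h_A^k(w_k),
\end{equation}
where $w_k\subset h_A^k(E)$ is the union of the cells between $E_k$ and $E$.

A {\em linear tree} is a tree consisting of a subtree of $A^+$, possibly a point, and one or more linear edges with axis $A$, its {\em spurs}. The image of a linear tree is a linear tree, whose spurs are the successors of the original ones.

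\begin{lemma}\label{l:pass}
Let $B_0,B_1,\dots$ be indivisible trees with $B_{k+1}\subset h(B_k)$, all containing a nonlinear source $e$ for $h$. Then only finitely many $B_k$ are linear trees.
\end{lemma}
\begin{proof}
If $B_k$ is a linear tree with axis $A$, then $e$ lies in a hairy cell. Under iteration of $h_A$ all the spurs move behind this cell. By (\ref{e:linear}), the image of $B_k$ then has a hard splitting at both ends of the cell. So some later $B_j$ lies in a hairy cell and has smaller weight than $B_k$. This can happen only finitely often.
\end{proof}

\section{Persistent collisions}

We now determine what can prevent a parabolic edge from ever splitting off.

\begin{proposition}\label{p:two}
Let $e$ and $e'$ be sources for frames $h$ and $gh$, where $g\in F$. Let $e'_k$ be the first edge of $h^k(e')$. If $e'_k$ collides with $e$ for every $k$, then $e$ and $e'$ have the same end.
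\end{proposition}
\begin{proof}
Put $g_n=\Phi^n(g)$. Then $(gh)^n=g_0\cdots g_{n-1}h^n$, so $g_ne'_{n+1}=e'_n$. Let $R$ and $R'_n$ be the rays of $e$ and $e'_n$. Write $U(n,d)=U_{n-d}$ and $I(n,d)=I_{n-d}$, and let $U'(n,d)$ and $I'(n,d)$ be the corresponding sets for $e'_n$. The frame $h$ maps $U(n,d)$ onto $U(n+1,d)$, and $U'(n,d)$ onto $U'(n+1,d)$.

A collision between $e$ and $e'_k$ gives $d,d'>k$ such that $U(n,d)$ meets $U'(n,d')$ for all large $n$. Choose such pairs $(d_l,d'_l)$ for $0\le l\le21$, with both coordinates increasing by at least $4$ at each step. Let $n$ be large, and choose a point in each of these intersections. For $1\le l\le20$, the median $m_l(n)$ of the points with indices $l-1,l,l+1$ lies in $I(n,d_l)\cap I'(n,d'_l)$. Hence $[m_{20}(n),m_1(n)]$ lies in both $R$ and $R'_n$, with the same orientation.

For $l\ge2$, the element $g_n$ sends $m_l(n+1)$ into $I'(n,d'_l-1)$, which lies between $m_l(n)$ and $m_{l-1}(n)$. So $g_n$ translates $[m_{20}(n+1),m_2(n+1)]$ along $R$. Likewise $g_{n+1}$ translates $[m_{20}(n+2),m_2(n+2)]$ along $R$. The segments
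\[ S_l=I(n,d_l)\cup I(n+1,d_l)\cup I(n+2,d_l) \]
of $R$ are disjoint, and each translation moves a point past at most two of them. Therefore $g_ng_{n+1}$ and $g_{n+1}g_n$ agree on $S_{11}$, so $g_n$ and $g_{n+1}$ commute. As $\Phi$ is injective, $g_i$ and $g_{i+1}$ commute for all $i$.

If $g=1$, then $R$ and $R'_0$ share segments arbitrarily far out, and we are done. Otherwise all the $g_i$ have the same axis, and it contains $S_{11}$. Letting $n$ grow, we see that $R$ and $R'_0=g_0\cdots g_{n-1}R'_n$ both contain segments of this axis arbitrarily far out, with the same orientation.
\end{proof}

A {\em thread} for $h$ is a sequence of edges with $e_{k+1}\subset h(e_k)$. If $E$ is a source for $h$ and $e_{k+1}$ collides with $E$, then so does $e_k$, because $E\subset h(E)$.

\begin{proposition}\label{p:thread}
Let $E$ be a parabolic source for $h$, and let $(e_k)$ be an infinite thread whose edges all collide with $E$. Then some $e_k$ contains a source with the same end as $E$.
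\end{proposition}
\begin{proof}
Fix $k$. All the images of $e_k$ collide with $E$. So there are arbitrarily large $d$ such that $h^n(e_k)$ meets $U_{n-d}$ for all large $n$. By connectedness, for every large $d$ it contains $I_{n-d}$ for all large $n$. It follows that $e_k$ is not periodic, and that any two edges of the thread collide.

We may assume that the thread lies in one stratum. If this is parabolic, then each $e_{k+1}$ is the first edge of $h(e_k)$, and Proposition \ref{p:two} applies to a power of $h$.

If the stratum is exponential, then the thread determines a point $z\in\hat e_0$ with $\hat h^k(z)\in\hat e_k$ for all $k$. Since $e_k$ and $e_{k+1}$ always collide, $(z,\hat hz)$ is a limit of merging pairs in $\hat e_0\times\hat e_1$. By Lemma \ref{l:time}(2) and Convention \ref{c:vertices}, some $\hat h^k(z)$ is a vertex or is fixed by $\hat h$. If it is a vertex, then the thread follows the orbit of a direction, and so eventually consists of sources. If it is a fixed point inside $\hat e_k$, then the two halves of $e_k$ are sources for $h^2$, and one of them collides with $E$. In both cases Proposition \ref{p:two} applies to a power of $h$.
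\end{proof}

\section{The futures of trees}

\begin{definition}
The map $f$ is {\em aligned} if the following holds. Let $E$ be a nonlinear parabolic source, and let $e\ne E$ be a source with the same end and no greater weight. Then $e$ has smaller weight, and its ray passes through the terminal vertex of $E$ and has a hard splitting there.
\end{definition}

In this situation, let $\beta$ be the part of the ray of $e$ up to that vertex. Write $f(E)=E_1u$, and let $\beta_1$ be the corresponding path for the successors of $E$ and $e$. Then $f_\#(\beta)=\beta_1\odot u$. By induction, if $E_k$ is the first edge of $f^k(E)$, then
\begin{equation}\label{e:aligned}
f^k(E)\subset E_k\cup f^k(\beta).
\end{equation}

The following theorem takes the place of the First Decomposition Theorem of \cite{BG}.

\begin{theorem}[Decomposition of trees]\label{t:tame}
Suppose that $f$ is aligned, and let $K$ be a tree. Then there are an integer $J$ and finitely many linear trees $Q_i$ with the following property. Every indivisible subtree of any $f^k(K)$ with more than $J$ edges is a translate of a subtree of some $f^j(Q_i)$ that contains a spur.
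\end{theorem}
\begin{proof}
Call $K$ {\em tame} if it satisfies the conclusion. A tree is tame if one of its images has a hard splitting into tame trees. We also use the following evident principle.
\begin{itemize}
\item[$(*)$] Let $\mathcal S$ be a set of trees, finite up to translation, and let $h$ be a frame. If the $h$-image of each member has a hard splitting into translates of members and tame trees, then every member is tame.
\end{itemize}
We argue by induction on the weight $s$ of $K$. If $H_s$ is zero, pass to $f(K)$. If $H_s$ is exponential, apply $(*)$ to the blocks in Proposition \ref{p:exp}.

If $H_s$ is parabolic, we use a second induction on the number of $H_s$-edges in $K$. This number is unchanged by $f$. By Lemma \ref{l:cut} we may assume that $K=E\cup K_0$, where $E$ is an $H_s$-edge and $K_0$ is attached at its terminal vertex. If $E$ is periodic then it splits off, by the same lemma applied to $\bar E$. So let $E$ be a source for $h$. Note that $E$ is tame by $(*)$, and $K_0$ by induction.

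\smallskip\noindent{\bf Case 1:} $E$ is nonlinear.

If some $h^k(K_0)$ does not collide with $E$, then $E$ splits off from $h^k(K)$ and we are done. Otherwise K\"onig's lemma gives a thread that starts in $K_0$ and always collides with $E$. By Proposition \ref{p:thread}, the future of $K_0$ contains a source $e\ne E$ with the same end as $E$. Replace $h$ by a power and $K$ by an image, so that $e$ is a source for $h$ and the path $\beta$ above lies in $K_0$. By (\ref{e:aligned}), $h^k(K)=E\cup h^k(K_0)$, and every edge of $h^k(K_0)$ that collides with $E$ collides with $\beta$.

Let $B_k$ be the block of $h^k(K_0)$ that contains $e$. These blocks have bounded size, by Lemma \ref{l:pass} and the tameness of $K_0$. Choose $c$ with $\beta\subset h^c(e)$. Then $E\cup h^c(B_{k-c})$ is a piece of a hard splitting of $h^k(K)$. So the blocks of the trees $h^k(K)$ that contain $E$ have bounded size. All the other blocks have fewer $H_s$-edges than $K$, and $(*)$ applies.

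\smallskip\noindent{\bf Case 2:} $E$ is linear, with axis $A$.

By Proposition \ref{p:thread}, every infinite thread that always collides with $E$ includes an edge parallel to $E$. So by K\"onig's lemma there is an image $Z=h^k(K)$ in which each edge that collides with $E$ is parallel to $E$ or lies in $A^+$.

Now use the frame $h_A$. Let $y$ be an edge of $Z$ that does not collide with $E$. The images of $E$ eventually contain each cell behind $E$, so no image of $y$ contains such a cell. The images of $y$ are connected, and once they meet a hairy cell they always do. Hence they meet only finitely many hairy cells behind $E$. Choose an endpoint $v$ of a cell, so far behind $E$ that the future of no such $y$ meets a hairy cell behind $v$.

Take $t$ so large that all the edges of $Z$ parallel to $E$ have moved behind $v$. Let $Q$ consist of these edges and the part of $h_A^t(Z)$ in the hairy cells behind $v$. This is a linear tree, and by (\ref{e:linear}) it collides with no other edge of $h_A^t(Z)$. By Lemma \ref{l:splitoff}, an image of $K$ splits into an image of $Q$ and trees with fewer $H_s$-edges.

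Finally, $Q$ is tame. An indivisible subtree of $f^j(Q)$ without a spur lies in a hairy cell, and so in an image of a cell. There are finitely many cells up to translation, and they have weight less than $s$.
\end{proof}

\section{Complete splittings and beads}

The following notion is adapted from \cite[Section 4]{FH}.

\begin{definition}\label{d:complete}
An edge path is {\em completely split} if it is trivial or has a hard splitting into terms of the following kinds: edges outside the zero strata, INPs, exceptional paths, and paths in zero strata that $f$ maps without cancellation onto completely split paths.
\end{definition}

The recursion here is on weight. Call a path $\sigma$ {\em clean} if no edge of $f(\sigma)$ outside $f_\#(\sigma)$ collides with $f_\#(\sigma)$. A path with a hard splitting is clean if and only if its pieces are.

\begin{lemma}\label{l:hair}
Suppose that the cells of all axes are clean. Then no edge of $A^+\ssm A$ collides with $A$, or with a linear edge whose axis is $A$. Moreover, exceptional paths are clean.
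\end{lemma}
\begin{proof}
An edge of $A^+\ssm A$ lies in an image of an edge of $f(I)\ssm f_\#(I)$, for some cell $I$ of some axis. So it does not collide with its own cell, nor therefore with $A$. The claim about linear edges follows from (\ref{e:linear}). If $\sigma$ is exceptional, then so is $f_\#(\sigma)$. Each other edge of $f(\sigma)$ is either of the kind just considered or lies in a cell ahead of both ends of $f_\#(\sigma)$.
\end{proof}

\begin{definition}
The map $f$ is {\em polished on $G_\omega$} if it is hard and aligned, all INPs are clean edge paths, and the image of each edge outside the zero strata is completely split.
\end{definition}

If $f$ is polished, then completely split paths are clean and have completely split tightened images. Subdividing an exponential stratum at a periodic orbit leaves $f$ polished.

\begin{theorem}\label{t:complete}
If $f$ is polished and $\sigma$ is an edge path, then $f^k_\#(\sigma)$ is completely split for all large $k$.
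\end{theorem}
\begin{proof}
Suppose not. Then there are indivisible paths $\tau_0,\tau_1,\dots$, for all of which the theorem fails, such that $\tau_0$ is a block of $\sigma$ and $\tau_{k+1}$ is a block of $f_\#(\tau_k)$.

Suppose that two of them are translates, as oriented paths. Then one of them, $\tau$, is a block of $h_\#(\tau)$ for some frame $h$, with the same orientation. It contains a fixed point, at an endpoint or by Lemma \ref{l:ivt}. Apply Corollary \ref{c:nielsen} to the increasing union of the paths $h^k_\#(\tau)$. Since $\tau$ is indivisible and each source splits off from its ray, $\tau$ is a single edge or lies in an INP. In the second case the images of $\tau$ eventually contain both endpoints of the INP, so $\tau$ is the whole INP. In either case $\tau$ is completely split, a contradiction.

So the lengths of the $\tau_k$ tend to infinity, and by Theorem \ref{t:tame} they are eventually linear trees. None of them is exceptional, so each has just one spur. Under iteration this spur moves behind the hairy cell containing the other endpoint, and then splits off. Hence the weight of $\tau_k$ drops infinitely often, which is impossible.
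\end{proof}

\begin{theorem}[Paths in images are beaded]\label{t:beads}
If $f$ is polished and $K$ is a tree, then there is an integer $J$ such that every edge path in every $f^k(K)$ is $J$-beaded.
\end{theorem}
\begin{proof}
We must show that a long indivisible path $\sigma\subset f^k(K)$ is a \gep\ or a \pep. By Theorem \ref{t:tame} we may assume that $\sigma$ lies in $f^j(Q)$ and begins with a spur $E$, where $Q$ is one of finitely many linear trees. Let $A$ be the axis of $E$.

If $\sigma$ left $A$ along an edge of $A^+$, then by Lemma \ref{l:hair} it would split there. If it ran forwards along $A$, then by (\ref{e:linear}) it would split after $E$, unless it ended with a second spur; in that case we reverse it. So $\sigma$ is $Ew$ or $Ew\bar E'$, where $w$ runs backwards along $A$.

Number the cells of the successive axes compatibly with $f$. In $f^j(Q)$, a spur of speed $v$ is attached at position $-vj+O(1)$. The whole tree lies ahead of position $-v_{\max}j-O(1)$, where $v_{\max}$ is the greatest speed of a spur. The implied constants depend only on $Q$. So if $w$ is long, then $E$ is not a fastest spur, and $E'$, when present, is faster than $E$. Thus $Ew\bar E'$ is a \gep. The path $Ew$ extends to a \gep\ that ends with a translate of a fastest spur.
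\end{proof}

\section{Constructing the representative}\label{s:build}

We polish a representative of $\phi$ from the bottom up. Edges that have not yet been treated may be collapsed by $f$.

We use the following {\em regluing} operation. Let $G''$ be an invariant subgraph containing all the vertices. Let $p:G''\to G^\circ$ be a homotopy equivalence that sends vertices to vertices, and let $f^\circ$ be a self-map of $G^\circ$ with $f^\circ p\simeq pf$. Attaching the remaining edges to $G^\circ$ by means of $p$ gives a representative of $\phi$ that extends $f^\circ$. The tree obtained by collapsing the preimage of $G''$, and the map induced on it, are unchanged. If $f^\circ p=pf$, then the new image of a remaining edge $e$ is the tightening of $pf(e)$.

Start with Theorem \ref{t:Mu}, or with $G^a=G^b=G$ if $\phi$ is an automorphism. In each cycle of components of $G^a$, apply Theorem \ref{t:BH} to the return map of one component, and reglue a copy of the result in place of every component of the cycle. Now $G^b$ is filtered by {\em raw strata} with the properties in Theorem \ref{t:BH}. Let $H_\infty$ be the set of edges outside $G^b$.

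A periodic component of $G^b$ is eventually mapped $\pi_1$-injectively into a component of $G^a$ that it contains, so its return map is a homotopy equivalence. The same is true in every invariant subgraph of $G^b$, because an automorphism that maps a free factor into itself maps it onto itself. This condition from Definition \ref{d:hard} will therefore hold at every stage.

\subsection{Ageing}
This move combines the change of marking in \cite[Section 4]{FH} with the idea, from \cite{BFH}, of making $f$ an immersion on zero strata.

\begin{lemma}\label{l:age}
Let $f$ be polished on $G'$, and let $G''$ be obtained from $G'$ by adding zero strata. Given finitely many edge paths $\mu\subset G''$, there is a regluing with $f^\circ p=pf$ such that:
\begin{enumerate}
\item $f^\circ$ is polished, and is an immersion on each non-periodic component of $G^\circ$;
\item the remaining edges meet periodic components of $G^\circ$ only at periodic vertices;
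\item the paths $p_\#(\mu)$ are completely split.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be a large multiple of the periods of all components of $G'$ and $G''$. If $C$ is a periodic component of $G''$, then $f^N$ maps it into a periodic component $C^\circ\subset C$ of $G'$. This map $p:C\to C^\circ$ is a homotopy equivalence.

Suppose that $C$ takes $n\ge1$ steps to reach a periodic component. Lift $f^{N+n}|_C$ to the covering space that corresponds to the image of $\pi_1C$. Let $p$ be this lift and $C^\circ$ its image. Again $p$ is a homotopy equivalence.

Define $f^\circ$ to be $f$ on the periodic components, and the restriction of the natural covering map on the others. Then $f^\circ p=pf$, and the non-periodic components are zero strata. This gives (1). For large $N$, (2) is clear and (3) follows from Theorem \ref{t:complete}.
\end{proof}

\subsection{Creating a fixed vertex}
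The next lemma is in the spirit of \cite[Proposition 5.4.3]{BFH}.

\begin{lemma}\label{l:ray}
Let $f$ be polished on $G'$. Suppose that a frame $h$ preserves a component $\Gamma$ of the preimage of $G'$, and has no fixed point there. Then $\Gamma$ has a vertex $x$ with $[x,h^2x]=[x,hx]\odot[hx,h^2x]$.
\end{lemma}
\begin{proof}
Take $s$ minimal such that $h$ preserves a component over $G_s$ inside $\Gamma$, and work in the corresponding component of $\hat T$. By minimality $H_s$ is not zero and $\hat h$ fixes no vertex. Nor does it fix a point inside an edge, since $h$ would then have a fixed point in that edge.

If $H_s$ is parabolic, then $\hat h$ is an isometric embedding. It therefore translates a ray that starts at a vertex of least displacement. By Lemma \ref{l:cut}(1), we may take $x$ to be the initial vertex of any $H_s$-edge on this ray.

Suppose that $H_s$ is exponential. Start at a vertex $y$ and keep moving towards the image of the current point. As there are no fixed points, this traces a ray $R$ on which every point has its image in the forward direction. Let $y'$ be the last point of $[y,\hat hy]$ on $R$. Every point of $R$ beyond $y'$ has an earlier preimage on $R$. Taking preimages repeatedly we reach $[y,y']$, since otherwise they would converge to a fixed point. The number of steps needed is unbounded along $R$. By compactness, some point of $[y,y']$ has its whole orbit $y_0,y_1,\dots$ on $R$.

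After shifting indices, the paths $[y_k,y_{k+2}]$ all have the same number of illegal turns, so Lemma \ref{l:stable} applies to $[y_0,y_2]$. We claim that the orbit can be chosen to consist of vertices. The points that survive in the legal segment $L_i\ni y_1$ form an interval, and their orbits stay on $R$. If this interval is nondegenerate, then one of its points is eventually mapped to a vertex. If not, then $i>1$ and the points of $L_i$ before $y_1$ merge with points of $L_{i-1}$, whereas $y_1$ does not. By Lemma \ref{l:time}(2), $y_1$ is then eventually mapped to a vertex. This proves the claim.

Take such an orbit and shift indices again. Let $x_k\in T$ be the initial vertex of the edge of $R$ that leaves $y_k$. Lemma \ref{l:stable} gives $h(x_k)=x_{k+1}$, and together with Lemma \ref{l:cut}(2) it gives the splitting at $x_1$.
\end{proof}

\begin{lemma}\label{l:fix}
Let $f$ be polished on $G'$, and let $h$ be a frame that preserves a component $\Gamma$ of its preimage. By subdividing, and by attaching to $G'$ at most one parabolic stratum of edges with new initial vertices, one can arrange that $f$ is polished on the enlarged graph and that $h$ fixes a vertex of the enlarged component.
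\end{lemma}
\begin{proof}
If $h$ has a fixed point in $\Gamma$, then it fixes a vertex or a point of an exponential edge, where we subdivide.

Otherwise take $x$ from Lemma \ref{l:ray}. The points $x_j=h^j(x)$ move along a ray with an end $P$, and this ray has a hard splitting at each of them. For $j\ge1$ the path $u=[x_j,x_{j+1}]$ does not collide with $h(u)$, because $u\subset h^j[x_0,x_1]$ and $h(u)\subset h^j[x_1,x_2]$. So the trees $h^i(u)$ form a chain. Take $j$ so large that $x_j$ has periodic projection and $u$ is completely split.

Let $q$ be the degree of $h$. Attach new edges $E^*_1,\dots,E^*_q$, ending at the projections of $x_j,f(x_j),\dots,f^{q-1}(x_j)$, and put
\[ f(E^*_i)=E^*_{i+1}\quad(i<q),\qquad f(E^*_q)=E^*_1\odot u. \]
This is a parabolic stratum, and $h$ fixes the initial vertex of a lift of $E^*_1$. If $P$ has nontrivial stabiliser, then the new edges are linear. The new INPs are then exceptional, so they are clean by Lemma \ref{l:hair}, and we are done.

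If $P$ has trivial stabiliser, we make our choices more carefully. Let $h_1$ be the frame of least degree that fixes $P$. It preserves $\Gamma$. Division with remainder shows that $h$ is a power of $h_1$, so $h_1$ has no fixed point in $\Gamma$. Carry out the construction with $h_1$ in place of $h$. The resulting end is again $P$, by Lemma \ref{l:ivt} applied to $h$. By the minimality of the degree, distinct lifts of the new edges have distinct ends.

By Lemma \ref{l:finite}, only finitely many rays of lower sources end at $P,f(P),\dots,f^{q-1}(P)$. Each of them has hard splittings arbitrarily far out, and eventually coincides with the ray through the points $f^i(x_j)$, for some $i$. So for large $j$ it passes through $f^i(x_j)$ and splits there. With such a $j$ the map $f$ is aligned. Subdivide as in Convention \ref{c:vertices}.

A new INP has the form $E\bar\beta$, with $\beta$ as in (\ref{e:aligned}). The path $\beta$ is a piece of a hard splitting of a completely split path over $G'$, so it is clean. Write $f(E)=E_1\odot u'$ and $f_\#(\beta)=\beta_1\odot u'$. The edges of $f(E\bar\beta)$ outside $E_1\bar\beta_1$ lie in $u'$ or in $f(\beta)\ssm f_\#(\beta)$. They do not collide with $\beta_1$, and so by (\ref{e:aligned}) they do not collide with $E_1$. Thus $E\bar\beta$ is clean.
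\end{proof}

\subsection{Exponential Nielsen paths}

\begin{lemma}\label{l:clean}
Suppose that $f$ is polished on $G_{s-1}$ and that $H_s$ is exponential. Suppose that $G_{s-1}$ satisfies (1) and (2) of Lemma \ref{l:age}, and that the connecting paths in the images of the $H_s$-edges are completely split. Then no nontrivial connecting path is collapsed by any $f^k_\#$, and every INP of weight $s$ is clean.
\end{lemma}
\begin{proof}
A connecting path is carried by immersions until it reaches a periodic component, where its endpoints are periodic. So the first claim follows from Lemma \ref{l:merge}. Call a vertex of $\hat T$ {\em periodic} if it comes from a periodic component of $G_{s-1}$. Since $f$ maps these components by homotopy equivalences, the proof of Lemma \ref{l:merge} shows that distinct periodic vertices of $\hat T$ never merge.

Let $\alpha\bar\beta$ be an INP of weight $s$, with tightened image $\alpha_1\bar\beta_1$. The connecting path at its illegal turn is trivial, so $\alpha$ and $\beta$ end with $H_s$-edges, as do $\alpha_1$ and $\beta_1$. The paths $\alpha$ and $\beta$ have legal projections and completely split connecting paths, so they are clean. There is a path $\tau$ with $f_\#(\alpha)=\alpha_1\odot\tau$ and $f_\#(\beta)=\beta_1\odot\tau$. By symmetry, it suffices to show that an edge $a$ of $f(\alpha)\ssm f_\#(\alpha)$ cannot collide with $\beta_1$.

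Such an edge comes from tightening a connecting path, so it lies over a periodic vertex $v$. Suppose that it collides with $\beta_1$. Then $v$ merges with an interior point $v'$ of $\hat\beta_1$. Since $\hat\beta_1\hat\tau$ is legal, $v$ is interior to $\hat\alpha_1$. Let $t$ be the time at which they merge.

Before time $t$, the image of $v'$ is not a periodic vertex. Hence the part of $f^t(\beta_1)$ over $\hat f^t(v)$ has been carried only by immersions, and is just a connecting path $\mu'$. Let $\mu$ be the connecting path of $f^t_\#(\alpha_1)$ over the same vertex. Neighbourhoods of $v$ and $v'$ in $\hat\alpha_1$ and $\hat\beta_1$ merge, so the endpoints of $\mu$ merge with those of $\mu'$. These endpoints are periodic, so $\mu=\mu'$. Thus $a$ collides with $\alpha_1$, contrary to the fact that $\alpha$ is clean.
\end{proof}

\subsection{The induction}

\begin{theorem}\label{t:exist}
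Every injective endomorphism $\phi$ has a representative that is polished on a subgraph $G_\omega$ and has the following properties. The image of each edge outside $G_\omega$ begins and ends with such edges, and its maximal subpaths in $G_\omega$ are completely split. Collapsing the preimage of $G_\omega$ gives a tree on which $f$ induces an injection. If $\phi$ is an automorphism, then $G_\omega=G$ and $f$ is a relative train track map.
\end{theorem}
\begin{proof}
The map $f$ is polished on the vertex set. We treat the raw strata in order, and then $H_\infty$. Zero strata are absorbed by Lemma \ref{l:age}. None of the moves below changes the pattern in which higher strata cross themselves.

\smallskip\noindent{\em Cycles.} Suppose that $f(E_i)=E_{i+1}u_i$ for $i\in\mathbb Z/p$, with the $u_i$ in the polished subgraph. Choose lifts such that $f(E_i)$ begins with $E_{i+1}$ for $1\le i<p$. Let $h$ be the frame of degree $p$ such that $h(E_1)$ begins with $E_1$. Lemma \ref{l:fix} provides a fixed vertex $x$ of $h$ in the component where $E_1$ ends. Slide the terminal end of each $E_i$ to $f^{i-1}(x)$, as in \cite[Section 5.4]{BFH}. The $E_i$ become periodic edges. They add no sources or INPs, so $f$ is polished on the enlarged subgraph.

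\smallskip\noindent{\em Eigenvalue one.} If the edges of the stratum are permuted, subdivide them at their midpoints. Otherwise subdivide each edge at its unique point whose orbit follows the permutation. When oriented away from these points, the pieces form cycles of the kind just treated.

\smallskip\noindent{\em Eigenvalue greater than one, or $H_\infty$.} Call the stratum $H$. We use the core subdivision of \cite[Lemma 5.13]{BH}. For an oriented edge $e$ of $H$, let $e'$ be the first $H$-edge of $f(e)$. The sequence $e,e',e'',\dots$ determines an eventually periodic point $c(e)\in e$, with $f(c(e))=c(e')$. Subdivide at these points.

The middle segments $[c(e),c(\bar e)]$ have the same collapsed tree and induced map as $H$, and their images begin and end with middle segments. The nondegenerate end segments, oriented away from the points $c(e)$, form cycles and zero strata. Treat the cycles as above. Then apply Lemma \ref{l:age} to absorb the zero strata, taking the paths $\mu$ to be the connecting paths in the images of the middle segments.

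For $H_\infty$ this completes the proof. In the other case the middle segments form an exponential stratum, and their images are completely split. After subdividing at the endpoints of INPs, Lemma \ref{l:clean} shows that $f$ is polished on the enlarged subgraph. That lemma also gives the condition on connecting paths in the definition of a relative train track map \cite{BH}. The other two conditions follow from Definition \ref{d:hard}, and later moves disturb none of them.
\end{proof}

\section{Proof of the main theorems}

Take $f$ from Theorem \ref{t:exist}. The proof of Lemma \ref{l:cut}(2) applies at every vertex of the tree obtained by collapsing the preimage of $G_\omega$. So every tree in $T$ has a hard splitting into single edges outside $G_\omega$ and trees over $G_\omega$. In particular, the images of the edges outside $G_\omega$ are completely split.

Let $\sigma$ be an edge path. For every $k$, the tree $f^k(\sigma)$ has a hard splitting into single edges and images of finitely many paths in $G_\omega$. These are the maximal subpaths in $G_\omega$ of $\sigma$ and of the images of the edges outside $G_\omega$. Applying Theorem \ref{t:complete} to them proves the Complete Splitting Theorem. Applying Theorem \ref{t:beads} gives a $J$ such that every edge path in every $f^k(\sigma)$ is $J$-beaded.

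Finally, if $\rho\subset f^k(e)$, then $f^r_\#(\rho)\subset f^{k+r}(e)$. So, whatever the value of $r$, every $r$-monochromatic path lies in an image of an edge. We take the largest of the constants $J$ for the edges of $G$. \qed

\section{Injectivity is necessary}\label{s:example}

Define $\chi:F_2=\langle a,b\rangle\to\mathbb Z$ by $\chi(a)=1$ and $\chi(b)=0$. Put $w=a^{m+2}ba^{-m}b$, so that $\chi(w)=2$, and let $\phi(g)=w^{\chi(g)}$.

\begin{proposition}
Suppose that $m$ is large. Let $f:G\to G$ be any graph map that represents a positive power of $\phi$. Then for all $r$ and $J$ there is an $r$-monochromatic path that is not $J$-beaded.
\end{proposition}
\begin{proof}
Let $f$ represent $\phi^k$, and choose the lift with $fg=\phi^k(g)f$. Let $A$ be the axis of $w$. Let $\theta:T\to\mathbb R$ be the projection to $A$, scaled so that $\theta(wx)=\theta(x)+2$. Then $\eta=2^{-k}\theta f$ satisfies $\eta(gx)=\eta(x)+\chi(g)$.

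We claim that there is no hard splitting $[w^{-1}v,v]\odot[v,wv]$ with $v\in A$. Suppose that there is, and normalise so that $\eta(v)=0$. The $f$-images of the two pieces share no edge, so their $\eta$-images are intervals with disjoint interiors. These intervals differ by a translation of length $2$. Hence $\eta$ maps $[w^jv,w^{j+1}v]$ onto $[2j,2j+2]$ for all $j$.

Recall Nielsen's theorem that ${\rm Out}(F_2)={\rm GL}(2,\mathbb Z)$. It implies that a power of a primitive element with the same abelianisation as $w$ is conjugate to $(ab)^2$. So $w$ is not such a power, and its circuit crosses every edge of the core of $G$. The core consists of at most three arcs between branch points, and $\eta$ varies by at most $4$ on each lift of such an arc. A maximal tree therefore gives a basis $x,y$ with $|\chi(x)|,|\chi(y)|\le12$. Moreover $\eta$ never drops by more than $2$ along $A$. So every subword of the periodic word in $x,y$ that represents $w$ has $\chi\ge-10$.

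Up to inner automorphisms, the automorphisms that preserve $\chi$ are $a\mapsto ab^j$, $b\mapsto b^{\pm1}$. The pair $(\chi(x),\chi(y))$ has only finitely many possible values. So, after conjugation, $x$ and $y$ are words of universally bounded length in $ab^j$ and $b$, for some $j$. Substituting and cancelling, we find an absolute constant $c$ such that every subword of the cyclically reduced word $w$ has $\chi\ge-c$. This fails for $m>c$, which proves the claim.

The circuit $w$ is mapped by $f^n_\#$ to its $2^{kn}$th power. So the paths $f^n_\#(e)$, with $e$ an edge and $n$ a multiple of $r$, contain arbitrarily long subpaths of $A$. These are $r$-monochromatic, and by the claim every hard splitting of such a subpath has a long piece. No nontrivial conjugacy class is periodic under $\phi$, so there are no \gep s or \pep s.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BFH} M. Bestvina, M. Feighn and M. Handel, {\em The Tits alternative for ${\rm Out}(F_n)$ I: Dynamics of exponentially-growing automorphisms}, Ann. of Math. (2) {\bf 151} (2000), 517--623.

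\bibitem{BH} M. Bestvina and M. Handel, {\em Train tracks and automorphisms of free groups}, Ann. of Math. (2) {\bf 135} (1992), 1--51.

\bibitem{BG} M. R. Bridson and D. Groves, {\em Free-group automorphisms, train tracks and the beaded decomposition}, arXiv:math/0507589.

\bibitem{BGbook} M. R. Bridson and D. Groves, {\em The quadratic isoperimetric inequality for mapping tori of free group automorphisms}, Mem. Amer. Math. Soc. {\bf 203} (2010), no. 955.

\bibitem{Co} D. Cooper, {\em Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra {\bf 111} (1987), 453--456.

\bibitem{DV} W. Dicks and E. Ventura, {\em The group fixed by a family of injective endomorphisms of a free group}, Contemp. Math. {\bf 195}, Amer. Math. Soc., 1996.

\bibitem{FH} M. Feighn and M. Handel, {\em The Recognition Theorem for ${\rm Out}(F_n)$}, Groups Geom. Dyn. {\bf 5} (2011), 39--106.

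\bibitem{FH2} M. Feighn and M. Handel, {\em Algorithmic constructions of relative train track maps and CTs}, Groups Geom. Dyn. {\bf 12} (2018), 1159--1238.

\bibitem{Ly} R. A. Lyman, {\em CTs for free products}, arXiv:2203.08868.

\bibitem{Mu} J. P. Mutanguha, {\em The dynamics and geometry of free group endomorphisms}, Adv. Math. {\bf 384} (2021), 107714; arXiv:2005.11896.

\end{thebibliography}

\end{document}
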